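\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\title{A short proof of the packing theorem for tight Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\maketitle

\begin{abstract}
Frieze, Krivelevich and Loh proved that an $(\epsilon,p)$-uniform
3-graph, whose order is a multiple of four and which is not too sparse,
has edge-disjoint tight Hamilton cycles covering all but an
$\epsilon^{1/15}$-fraction of its edges. We give a short,
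self-contained proof. It builds a random tight Hamilton cycle directly
from two perfect matchings, and removes such cycles in a process which
deletes every edge at exactly the same rate. The argument needs no
divisibility condition, and leaves only an $O(\epsilon)$-fraction of the
edges uncovered.
\end{abstract}

\section{Introduction}

A graph which resembles a random graph usually has not just one Hamilton
cycle, but enough edge-disjoint ones to cover nearly all of its edges.
Frieze and Krivelevich established this for dense pseudo-random graphs
\cite{FK0}, and went on to study hypergraphs \cite{FK}, where they
packed Hamilton cycles whose consecutive edges overlap in at most half
of their vertices.

Larger overlaps are harder to handle. In a 3-uniform hypergraph, or
\emph{3-graph}, a \emph{tight path} is a sequence of distinct vertices
in which every three consecutive ones form an edge. A \emph{tight
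Hamilton cycle} is the set of $n$ edges given in the same way by a
cyclic sequence of all $n$ vertices. The first packing theorem for these
cycles is due to Frieze, Krivelevich and Loh \cite{FKL}. Their proof
passes from 3-graphs to digraphs and then to bipartite graphs, with a
separate iteration for each reduction. Bal and Frieze \cite{BF} extended
it to higher uniformities, using the digraph theorem of \cite{FKL}.

Later work has been much more general. Ehard and Joos \cite{EJ}
approximately decomposed quasirandom hypergraphs into arbitrary
hypergraphs of bounded degree, and Joos, K\"uhn and Sch\"ulke \cite{JKS}
packed tight Hamilton cycles in dense hypergraphs under a weak
quasirandomness condition. Neither result requires divisibility. Both
have long proofs which rely on a theorem about pseudo-random hypergraph
matchings, and neither is stated in the explicit range of parameters of
\cite{FKL}.

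\subsection{New results}

We begin with the notion of pseudo-randomness from \cite{FKL}, together
with the part of it that we will use.

\begin{definition}
Let $H$ be a 3-graph with $n$ vertices. For a graph $\Gamma$ with
$V(\Gamma)\subseteq V(H)$, let $d_H(\Gamma)$ count the vertices $x$ such
that $\{u,v,x\}\in H$ for all edges $uv$ of $\Gamma$. Call $H$
\textbf{$(\epsilon,p)$-uniform} if
\[
  d_H(\Gamma)=(1\pm\epsilon)np^{e(\Gamma)}
\]
whenever $\Gamma$ has at most 7 vertices and at most 6 edges. Call it
\textbf{weakly $(\epsilon,p)$-uniform} if this holds whenever $\Gamma$
has at most 4 vertices and at most 4 edges.
\end{definition}

The main theorem of \cite{FKL} is the following. The bound on
$\epsilon$ is a standing convention of that paper.

\begin{theorem}[Frieze, Krivelevich and Loh]\label{thm:FKL}
Let $\epsilon\le 1/10$ and $\epsilon^{45}np^{16}\gg\log^{21}n$, where
$n$ is large and divisible by four. In any $(\epsilon,p)$-uniform
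3-graph on $n$ vertices, there are edge-disjoint tight Hamilton cycles
which miss at most an $\epsilon^{1/15}$-fraction of the edges.
\end{theorem}

Our purpose is to give a simple proof. It yields a stronger statement.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, and let $0<\epsilon\le1/10$ and
$0<p\le1$ satisfy $\epsilon p\ge n^{-1/16}$. In any weakly
$(\epsilon,p)$-uniform 3-graph on $n$ vertices, there are edge-disjoint
tight Hamilton cycles which cover at least a
$\frac1{1+30\epsilon}$-fraction of the edges.
\end{theorem}

To deduce Theorem \ref{thm:FKL}, note that its hypothesis gives
$(\epsilon p)^{16}n\ge1$. The uncovered fraction is at most
$\frac{30\epsilon}{1+30\epsilon}\le\min\{30\epsilon,\frac34\}$, so its
fifteenth power is at most $30\epsilon\,(3/4)^{14}<\epsilon$.

\subsection{Proof overview and organization}

Order the vertices at random around a circle, and lift out every third
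one. Apart from a short stretch which takes care of divisibility, each
consecutive triple of positions now has exactly one vacancy. Putting the
lifted vertices back so as to form a tight Hamilton cycle is therefore a
bipartite matching problem. The bipartite graph almost decomposes into
perfect matchings, and a random one of these gives a cycle which uses no
edge of $H$ much more often than average.

We then delete such cycles one at a time. On their own, they would
remove some edges slightly faster than others, and the errors would
compound. We prevent this by occasionally discarding a single edge, so
that all edges have \emph{exactly} the same chance of deletion at each
step. The error parameter then stays below $1.1\epsilon$ throughout,
by one application of a martingale inequality.

Several of these ideas have earlier sources. The passage from a random
ordering to a bipartite graph, which is then packed with matchings by a
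flow argument, comes from \cite{FK,FKL}. The plan of maintaining
uniformity under deletion, using inclusion-exclusion to second order, is
from \cite{FKL}. Inserting a vertex in the middle of four others is the
absorbing step of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.
Removing random spanning subgraphs one by one, and following the
remainder with Freedman's inequality, appears in \cite{ABHP,JKS}. Our
discarded edges are a form of the equalizing coin flips used in graph
coloring (see \cite{MR}).

Section \ref{sec:tools} states the two concentration inequalities that
we need, and Section \ref{sec:match} treats bipartite graphs. Section
\ref{sec:cycle} constructs the random cycle, and Section \ref{sec:pack}
completes the proof.

\subsection{Notation and conventions}

We identify a 3-graph with its set of edges. The expression
$a=(1\pm\epsilon)^jb$ means $(1-\epsilon)^jb\le a\le(1+\epsilon)^jb$.
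The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute,
and $n$ is always larger than a suitable absolute constant. We write
$f\gg g$ for $f/g\to\infty$, and use natural logarithms.

\section{Probabilistic tools}\label{sec:tools}

The first inequality is the bounded differences inequality for
permutations; see \cite{McD}.

\begin{fact}\label{fact:perm}
Let $X$ be a function of a uniformly random permutation of at most $n$
objects, and suppose that a transposition never changes $X$ by more than
$c$. Then for $a>0$,
\[
  \pr{|X-\E{X}|\ge a}\le2\exp\left\{-\frac{a^2}{2c^2n}\right\}.
\]
\end{fact}

The second is Freedman's inequality \cite{Fre}.

\begin{fact}\label{fact:freedman}
Let $X_0,\dots,X_{t-1}$ be martingale differences with $|X_i|\le c$.
Suppose that the sum of their variances, each conditioned on the past,
is always at most $V$. Then for $a>0$,
\[
  \pr{|X_0+\dots+X_{t-1}|\ge a}\le2\exp\left\{-\frac{a^2}{2(V+ca)}\right\}.
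\]
\end{fact}

\section{Perfect matchings in bipartite graphs}\label{sec:match}

A bipartite graph with parts $A,B$ of equal size contains $k$
edge-disjoint perfect matchings provided that
\begin{equation}\label{eq:ore}
  e(X,B\setminus Y)\ge k(|X|-|Y|)
  \qquad\text{for all }X\subseteq A,\ Y\subseteq B.
\end{equation}
Indeed, this is Ore's criterion for a $k$-regular spanning subgraph, a
case of the max-flow min-cut theorem, and such a subgraph splits into
perfect matchings by K\"onig's theorem (see \cite{LP} for both). We
verify \eqref{eq:ore} by counting paths of length two.

\begin{proposition}\label{prop:match}
Let $0<\eta\le1/9$ and $d>0$, and let $G$ be bipartite with parts $A,B$
of size $m$. Suppose that all degrees in $A$ are $(1\pm\eta)^2d$, all
degrees in $B$ are $(1\pm\eta)d$, and any two vertices of $A$ have at
least $(1-\eta)^2d^2/m$ common neighbors. Then $G$ has
\[
  k=\left\lfloor\frac{(1-\eta)^2d}{1+9\eta}\right\rfloor
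\]
edge-disjoint perfect matchings.
\end{proposition}

\begin{proof}
Fix $X\subseteq A$ and $Y\subseteq B$. We may assume that $g=|X|-|Y|$ is
positive. Put
\[
  a=e(X,B\setminus Y),\qquad b=e(A\setminus X,Y),\qquad
  \mu=\min\{|X|,m-|X|\}.
\]
There are at least $\mu m/2$ pairs in $X\times(A\setminus X)$, and hence
at least $(1-\eta)^2\mu d^2/2$ paths of length two from $X$ to
$A\setminus X$. Each path uses an edge counted by $a$ or $b$, and each
edge is on at most $(1+\eta)d$ of the paths. Thus
\begin{equation}\label{eq:sum}
  a+b\ge\frac{(1-\eta)^2}{2(1+\eta)}\,\mu d.
\end{equation}
Next, $a-b$ is the degree sum of $X$ minus that of $Y$. It is also the
degree sum of $B\setminus Y$ minus that of $A\setminus X$. These two
descriptions give
\begin{align*}
  a-b&\ge(1-\eta)^2dg-(3\eta-\eta^2)d|Y|,\\
  a-b&\ge(1-\eta)dg-(3\eta+\eta^2)d(m-|X|).
\end{align*}
Since $|Y|\le|X|$, it follows that
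\[
  a-b\ge(1-\eta)^2dg-(3\eta+\eta^2)\mu d\ge(1-\eta)^2dg-9\eta(a+b),
\]
where we used \eqref{eq:sum} and the bound
$2(1+\eta)(3+\eta)/(1-\eta)^2\le35/4$ for $\eta\le1/9$. As $9\eta\le1$,
we conclude that $(1+9\eta)a\ge(1-\eta)^2dg$, which proves
\eqref{eq:ore}.
\end{proof}

\section{A random tight Hamilton cycle}\label{sec:cycle}

The aim of this section is the following statement. Part (i) says that
no edge is used much more than its share. Part (ii) will be needed only
to discard second-order terms.

\begin{proposition}\label{prop:cycle}
Let $n^{-1/16}\le\eta\le1/9$ and $n^{-1/16}\le p\le1$, and put
\[
  \lambda=(1+9\eta)\left(\frac{1+\eta}{1-\eta}\right)^2.
\]
Every weakly $(0.99\eta,p)$-uniform 3-graph $H$ on $n$ vertices has a
random tight Hamilton cycle $C$ such that:
\begin{description}
\item[(i)] $\pr{e\in C}\le6\lambda/(n^2p)$ for every edge $e$;
\item[(ii)] $\pr{e,f\in C}=O(n^{-3}p^{-11})$ for any two distinct edges
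  $e,f$ with a common vertex.
\end{description}
\end{proposition}

Fix such an $H$, and put $\delta=0.99\eta$. Write $n=6m+r$ with
$0\le r\le5$, and arrange the positions $1,\dots,n$ in a circle. The
positions $3,6,\dots,6m$ are \emph{slots}, which we divide into two
\emph{classes}
\[
  B_1=\{3,9,\dots,6m-3\},\qquad B_2=\{6,12,\dots,6m\}.
\]
(Filling the classes independently is what will give (ii).) The
\emph{window} of a slot $i$ is $\{i-2,\dots,i+2\}$. It contains no other
slot, and the windows of one class are disjoint. The $r+2$ positions
$6m+1,\dots,n,1,2$ form the \emph{seam}. Any three consecutive positions
either lie in the seam or include exactly one slot.

Given an ordering $v_1,\dots,v_n$ of the vertices, say that a vertex $x$
\emph{fits} the slot $i$ if $v_{i-2}\,v_{i-1}\,x\,v_{i+1}\,v_{i+2}$ is a
tight path. For $j=1,2$, let $G_j$ be the bipartite graph between
$A_j=\{v_i:i\in B_j\}$ and $B_j$ which joins each vertex to the slots
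that it fits. Call the ordering \emph{balanced} if both $G_j$ satisfy
the hypotheses of Proposition \ref{prop:match} with $d=mp^3$.

\begin{lemma}\label{lem:balanced}
A uniformly random ordering is balanced with probability at least
$1-n^{-2}$.
\end{lemma}

\begin{proof}
Fix $j$. First consider the degree $N_i$ of a slot $i\in B_j$, and
condition on the four vertices $v_{i\pm1},v_{i\pm2}$. Weak uniformity,
applied to the path on these vertices, shows that $(1\pm\delta)np^3$
vertices fit $i$. Each lands in $A_j$ with probability $m/(n-4)$, so
$N_i$ has conditional mean $(1\pm\delta)mp^3+O(1)$. Transposing two of
the other $n-4$ vertices changes $N_i$ by at most 1.

Now fix distinct vertices $x,y$. Let $N_x$ be the number of slots in
$B_j$ which $x$ fits, and $N_{xy}$ the number which both fit. These are
the degree and codegree in $G_j$ whenever $x,y\in A_j$. To count the
tight paths $abxcz$, choose $a$ and $c$ freely. Then $b$ must form edges
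with the pairs $ax,cx$, and $z$ with the pair $cx$, which gives
$(1\pm\delta)^2n^4p^3+O(n^3)$ choices in all. If $abycz$ is also to be a
tight path, we use the pairs $ax,cx,ay,cy$ for $b$ and $cx,cy$ for $z$,
and get $(1\pm\delta)^2n^4p^6+O(n^3)$ choices. The four vertices around
a given slot are uniformly distributed, so
\[
  \E{N_x}=(1\pm\delta)^2mp^3+O(1),\qquad
  \E{N_{xy}}=(1\pm\delta)^2mp^6+O(1).
\]
A transposition touches at most two windows of $B_j$, and so changes
$N_x$ and $N_{xy}$ by at most 2.

By Fact \ref{fact:perm} and a union bound, with probability at least
$1-n^{-2}$ all of these $O(n^2)$ variables, for both values of $j$, are
within $n^{0.51}$ of the stated means. Since
$(\eta-\delta)mp^6=\Omega(n^{9/16})$, replacing $\delta$ by $\eta$
absorbs the errors.
\end{proof}

Let $k=\lfloor(1-\eta)^2mp^3/(1+9\eta)\rfloor$. For each balanced
ordering, use Proposition \ref{prop:match} to fix $k$ edge-disjoint
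perfect matchings in each of $G_1$ and $G_2$.

\medskip
\noindent\textbf{Procedure 1.} The input is $H$, and the output is a
cycle $C$.
\begin{enumerate}
\item Choose an ordering uniformly from those which are balanced and
  have a tight path on the seam.
\item Independently for $j=1,2$, choose one of the $k$ matchings of
  $G_j$ uniformly, and move every vertex of $A_j$ to the slot matched
  with it.
\end{enumerate}

Only vertices in slots are moved, and each goes to a slot that it fits.
Hence every three consecutive vertices of the final ordering form an
edge, and these edges make up a tight Hamilton cycle $C$.

\begin{proof}[Proof of Proposition \ref{prop:cycle}]
For a uniformly random ordering, let $\cS$ be the event that the seam
holds a tight path, and $\cB$ the event that the ordering is balanced.
Reveal the seam one vertex at a time. Each of its last $r$ vertices
extends the path with probability at least $p/2$, so
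$\pr{\cS}\ge(p/2)^5$. Lemma \ref{lem:balanced} then gives
$\pr{\cS\cap\cB}\ge(1-1/n)\pr{\cS}$. In particular, Step 1 is well
defined.

Let $\cE$ be the event that $\ell\le5$ specified vertices occupy $\ell$
specified positions. Its probability in Step 1 is at most
$(1+2/n)\pr{\cE\mid\cS}$. This is always $O(n^{-\ell}p^{-5})$. If the
positions avoid the seam, it is at most $(1+O(1/n))n^{-\ell}$, because
once the seam is revealed the other vertices are uniformly ordered.

Now let $I$ be an interval of $\ell\le5$ positions, and let $\pi(u,I)$
be the probability that the \emph{final} ordering has a given sequence
$u$ of distinct vertices on $I$. The interval contains $h\le2$ slots, in
different classes. For $u$ to end up on $I$, Step 1 must put the $h$
vertices bound for these slots somewhere in the right classes, and the
rest of $u$ in their final positions. This allows at most $m^h$
placements. Step 2 then makes the $h$ required moves with probability at
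most $k^{-h}$. As $m/k=O(p^{-3})$, the previous paragraph yields
\begin{align}
  \pi(u,I)&=O(n^{-\ell}p^{-11})&&\text{in all cases,}\label{eq:crude}\\
  \pi(u,I)&\le(1+O(1/n))\,\frac mk\,n^{-5}
    &&\text{if $I$ is a window which avoids the seam.}\label{eq:sharp}
\end{align}

If two distinct edges of $C$ meet, then their union fills an interval of
4 or 5 positions. There are $O(n)$ choices for the interval and the
order of the vertices, so \eqref{eq:crude} gives (ii).

For (i), there are $6n$ ways to place $e$ on three consecutive
positions. All but $O(1)$ of them lie within a window which avoids the
seam. Such a placement extends in at most $(1+\delta)^2n^2p^2$ ways to a
tight path filling the window, and the final ordering has a tight path
there. Apply \eqref{eq:sharp} to these paths, and \eqref{eq:crude} to
the $O(1)$ other placements:
\begin{align*}
  \pr{e\in C}
  &\le6n\cdot(1+\delta)^2n^2p^2\cdot(1+O(1/n))\frac mk\,n^{-5}
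     +O(n^{-3}p^{-11})\\
  &=\frac6{n^2p}\left[\frac{(1+\delta)^2(1+9\eta)}{(1-\eta)^2}
     +O(n^{-1}p^{-10})\right].
\end{align*}
The bracket is at most $\lambda$, since $n^{-1}p^{-10}\le n^{-3/8}$
while $\eta-\delta\ge n^{-1/16}/100$.
\end{proof}

\section{Packing the cycles}\label{sec:pack}

Let $H,\epsilon,p$ be as in Theorem \ref{thm:main}. Put
$\eta=10\epsilon/9$, so that $0.99\eta=1.1\epsilon$ and
$n^{-1/16}\le\eta\le1/9$, and let $\lambda$ be as in Proposition
\ref{prop:cycle}. Define
\[
  q=n^{-3},\qquad p_t=(1-q)^tp,\qquad \alpha_t=\frac{qn^2p_t}{6\lambda},
\]
and let $T$ be the least integer with $(1-q)^T<\epsilon$. Then
$qT\le\log n$, and $p_t\ge\epsilon p\ge n^{-1/16}$ for all $t<T$.

We construct $H=H_0\supseteq H_1\supseteq\dots\supseteq H_T$. Call $H_t$
\emph{good} if it is weakly $(1.1\epsilon,p_t)$-uniform. For a good
$H_t$ with $t<T$, let $C_t$ be the random cycle provided by Proposition
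\ref{prop:cycle}. By part (i), $\alpha_t\pr{e\in C_t}\le q$ for every
$e\in H_t$.

\medskip
\noindent\textbf{Procedure 2.} For $t=0,\dots,T-1$, obtain $H_{t+1}$
from $H_t$ as follows. If $H_t$ is good, take exactly one of these
actions.
\begin{enumerate}
\item With probability $\alpha_t$, sample $C_t$, add it to the packing,
  and delete its edges.
\item For each $e\in H_t$, with probability $q-\alpha_t\pr{e\in C_t}$,
  delete the single edge $e$.
\item With the remaining probability, do nothing.
\end{enumerate}
If $H_t$ is not good, omit the first action, and give each single edge
probability $q$ in the second.

\medskip
The probabilities of the deletions total at most
$\alpha_t+q\binom n3<1$, so the procedure makes sense. The cycles in the
packing are edge-disjoint. Whatever has happened before, step $t$ has
three properties:
\begin{description}
\item[(a)] Each edge of $H_t$ is deleted with probability exactly $q$.
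\item[(b)] Two distinct edges with a common vertex are both deleted with
  probability $O(\alpha_tn^{-3}p_t^{-11})=O(qn^{-3/8})$.
\item[(c)] No pair of vertices lies in more than two of the deleted
  edges.
\end{description}
Nothing else is needed to maintain uniformity.

\begin{lemma}\label{lem:good}
With probability at least $1-1/n$, the 3-graph $H_t$ is good for every
$t<T$.
\end{lemma}

\begin{proof}
Fix a graph $\Gamma$ on at most 4 vertices of $H$, with $1\le s\le4$
edges. Put $Z_t=d_{H_t}(\Gamma)\le n$, $\Delta_t=Z_t-Z_{t+1}$ and
$\theta=(1-q)^s$. Write $\mathbb{E}_t$ for expectation conditioned on
everything before step $t$.

A vertex $x$ counted by $Z_t$ is lost exactly when one of $s$ particular
edges through $x$ is deleted. By (a), (b) and inclusion-exclusion, this
has probability $sq+O(qn^{-3/8})=1-\theta+O(qn^{-3/8})$. Therefore
$\mathbb{E}_t[\Delta_t]=(1-\theta)Z_t+O(qn^{5/8})$. In terms of the
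martingale differences $X_t=\mathbb{E}_t[\Delta_t]-\Delta_t$, this says
that $Z_{t+1}=\theta Z_t+X_t+O(qn^{5/8})$. Iterating, and using
$qT\le\log n$, we obtain
\begin{equation}\label{eq:Z}
  Z_t=\theta^tZ_0+\sum_{i<t}\theta^{t-1-i}X_i+O(n^{5/8}\log n).
\end{equation}

By (c), $0\le\Delta_i\le8$. Hence $|X_i|\le8$, and
$\mathbb{E}_i[X_i^2]\le8\,\mathbb{E}_i[\Delta_i]\le32qn$ by (a). For
fixed $t$, Fact \ref{fact:freedman} with $V=32n\log n$ shows that the
sum in \eqref{eq:Z} exceeds $n^{5/8}$ in absolute value with probability
at most $\exp\{-n^{1/5}\}$. There are $O(n^7\log n)$ choices of $\Gamma$
and $t$. So with probability at least $1-1/n$, all of them satisfy
\[
  Z_t=\theta^tZ_0+O(n^{5/8}\log n)
     =(1\pm\epsilon)np_t^s+O(n^{5/8}\log n).
\]
As $\epsilon np_t^s\ge n^{11/16}$, this gives
$Z_t=(1\pm1.1\epsilon)np_t^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:good}, the expected number of cycles in the packing is
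at least
\[
  \left(1-\frac1n\right)\sum_{t<T}\alpha_t
  =\left(1-\frac1n\right)\bigl(1-(1-q)^T\bigr)\frac{n^2p}{6\lambda}
  \ge(1-\eta)\frac{n^2p}{6\lambda}.
\]
Take an outcome with at least this many. Each cycle has $n$ edges, and
$H$ has at most $\frac13\binom n2(1+\epsilon)np\le(1+\eta)n^3p/6$ edges.
So the fraction covered is at least $1/\phi(\eta)$, where
\[
  \phi(\eta)=(1+9\eta)\left(\frac{1+\eta}{1-\eta}\right)^3.
\]
The power series of $\phi$ has nonnegative coefficients, so $\phi$ is
convex on $[0,1/9]$. Since $\phi(0)=1$ and $\phi(1/9)=125/32<4$, we have
$\phi(\eta)\le1+27\eta=1+30\epsilon$, as required.
\end{proof}

\section{Concluding remarks}

The Chernoff bound shows that when $\epsilon p\ge n^{-1/16}$, the
binomial random 3-graph with edge probability $p$ is
$(\epsilon,p)$-uniform with high probability. Theorem \ref{thm:main}
therefore also recovers the corollary of \cite{FKL} on random 3-graphs,
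for all large $n$.

The linear dependence on $\epsilon$ cannot be improved. In the random
3-graph, lower the probability of the edges at one vertex $v$ to
$(1-\epsilon/20)p$. With high probability the result is still
$(\epsilon,p)$-uniform, and the degree of $v$ is $1-\Omega(\epsilon)$
times the average. A tight Hamilton cycle has three edges at every
vertex, so any packing misses an $\Omega(\epsilon)$-fraction of the
edges. On the other hand, the exponent $1/16$ was chosen only to cover
the range of Theorem \ref{thm:FKL}. It would be interesting to know how
small $p$ can be.

\end{document}
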